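\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\OP}{\mathrm{OP}}
\newcommand{\NOP}{\mathrm{NOP}}
\newcommand{\FOP}{\mathrm{FOP}}
\newcommand{\NFOP}{\mathrm{NFOP}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\PEP}{\mathrm{PEP}}
\newcommand{\NPEP}{\mathrm{NPEP}}
\newcommand{\ibar}{\bar{\imath}}
\newcommand{\sbar}{\bar{s}}
\newcommand{\pbar}{\bar{p}}
\newcommand{\nbar}{\bar{n}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ded}{ded}

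\begin{document}

\title{The $2$-order property is the functional order property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a first-order theory has Takeuchi's $2$-order property if and only if it has the functional order property $\FOP_2$ of Terry and Wolf, so that these two definitions of ternary stability agree. A version of the theorem holds in every arity. We deduce that a theory is $\NFOP_2$ if and only if every formula with parameters is stable on every pair of mutually indiscernible sequences, if and only if invariant types commute whenever their Morley sequences commute over the base. The same method gives a gap theorem: either every formula has at most exponentially many types over an indiscernible $n\times n$ grid, or some formula has at least $n^n$. The second case occurs exactly when the theory codes parameterized equivalence relations. Finally, we determine all implications between these classes, treelessness, and bounded $2$-splitting.
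\end{abstract}

\maketitle

\section*{Introduction}

Shelah's $k$-dependence, or $\NIP_k$ \cite{ShelahSD,CPT}, is the accepted higher-arity form of $\NIP$. For stability there have been competing proposals. Takeuchi \cite{Takeuchi} defined the \emph{$2$-order property} in 2017, and it appears in Chernikov's program of higher classification theory \cite{Chernikov}. Terry and Wolf \cite{TW1,TW2} were led to the \emph{functional order property} by hypergraph regularity and quadratic Fourier analysis, and its model theory was developed by Abd Aldaim, Conant, and Terry \cite{ACT}. Two more restrictive candidates are the \emph{treelessness} of Kaplan, Ramsey, and Simon \cite{KRS} and Hanson's \emph{bounded $k$-splitting} \cite{Hanson}, which has since been studied by Watson \cite{Watson}.

The two order properties differ only in the class of functions that a formula is asked to code. Throughout, $T$ is a complete theory, we work in its monster model, and letters such as $a$ and $x$ denote finite tuples. Given sequences $(b^1_i)_{i<\omega},\dots,(b^{k-1}_i)_{i<\omega}$ and $\ibar\in\omega^{k-1}$, we write $b_{\ibar}$ for $(b^1_{i_1},\dots,b^{k-1}_{i_{k-1}})$.

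\begin{defn}\label{defn:main}
Let $k\geq 2$. A formula $\varphi(x;y_1;\dots;y_{k-1};z)$ \emph{codes} a set $\Phi$ of functions $\omega^{k-1}\to\omega$ if there are $(a_f)_{f\in\Phi}$, $(b^\ell_i)_{1\leq\ell<k,\,i<\omega}$, and $(c_j)_{j<\omega}$ such that
\[
\varphi(a_f,b_{\ibar},c_j)\iff j\leq f(\ibar).
\]
It has $\FOP_k$ if it codes the set of all functions. It has $\OP_k$ if it codes the set of functions that are non-decreasing in their last argument.\footnote{For $k=2$ this is Takeuchi's property, which is called $\mathrm{IFOP}_2$ in \cite{ACT}. The extension to $k>2$ is our choice. See Question~\ref{quest:monotone} for another possible one.} A theory has one of these properties if some formula does, and otherwise it is $\NFOP_k$ or $\NOP_k$, respectively.
\end{defn}

Trivially $\NOP_2$ implies $\NFOP_2$. The converse was left open in \cite{ACT}, and Hanson singles it out as the one case in his diagram of higher-arity stability notions where strictness is unknown \cite[App.~A]{Hanson}. Chernikov has shown that the converse holds for simple theories with $4$-amalgamation, where both properties coincide with $\NIP_2$ (see \cite{Chernikov} and \cite[Sec.~6]{Hanson}). We prove it for all theories.

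\begin{mainthm}[Theorem~\ref{thm:main}]
For every $k\geq2$, a theory has $\OP_k$ if and only if it has $\FOP_k$.
\end{mainthm}

The corresponding statement about a single formula is false, and Boolean combinations do not repair it. A quantifier is needed (Proposition~\ref{prop:quantifier}).

The theorem is useful because $\OP_2$ can be recognized from one half graph. Call a relation of the form $\{(i,j):\varphi(a,b_i,c_j)\}$, where $(b_i)$ and $(c_j)$ are mutually indiscernible, a \emph{trace}. We show that $T$ is $\NFOP_2$ if and only if all of its traces are stable in the ordinary sense. This leads to a characterization of $\NFOP_2$ by a symmetry property of invariant types (Theorem~\ref{thm:symmetry}).

Our method also identifies the theories whose traces are finite unions of rectangles. They are the theories that do not code parameterized equivalence relations, a condition we call $\NPEP$ (Definition~\ref{defn:PEP} and Theorem~\ref{thm:gap}). Thus the familiar division of theories into finite, stable, $\NIP$, and $\IP$ reappears one arity higher. In each line of the following table, the three conditions are equivalent (Corollary~\ref{cor:spectrum}).
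\begin{center}
\begin{tabular}{l|l|l}
$T$ is & every trace & a trace with $\kappa\geq\aleph_0$ columns has\\ \hline
$\NPEP$ & is a finite union of rectangles & finitely many distinct rows\\
$\NFOP_2$ & is stable & at most $\kappa$ distinct rows\\
$\NIP_2$ & has finite VC-dimension & at most $\ded\kappa$ distinct rows
\end{tabular}
\end{center}
(As usual, the last entry implies $\NIP_2$ only at a $\kappa$ with $\ded\kappa<2^\kappa$.) The last line is essentially known, being close to the type-counting criterion of Chernikov and Hempel \cite{CH}. A type-counting criterion for $\NFOP_2$ in terms of final segments of a long indiscernible sequence is given in \cite{ACT}. Treeless theories and theories with bounded $2$-splitting are $\NPEP$, which strengthens the comparisons made for $k=2$ in \cite{Hanson} and leads to Figure~\ref{fig:map}.

\begin{figure}[ht]
\centering
\begin{tikzcd}[row sep=small, column sep=scriptsize]
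& \NIP \arrow[dr] & & & \\
\text{Stable} \arrow[ur]\arrow[r]\arrow[dr] & \text{Treeless} \arrow[r] & \NPEP \arrow[r] & \NOP_2=\NFOP_2 \arrow[r] & \NIP_2\\
& \text{Bounded $2$-splitting} \arrow[ur] & & &
\end{tikzcd}
\caption{The only implications between these classes are those generated by the arrows (Theorem~\ref{thm:map}).}
\label{fig:map}
\end{figure}

Our proof passes from one configuration to another by exchanging adjacent elements. This device goes back to Shelah's proof that an unstable theory has the independence property or the strict order property \cite{ShelahBook}, and it was combined with structural Ramsey theory in \cite{Scow,CPT,ACT}. The difficulty with $\OP_2$ is that families of non-decreasing maps between two linear orders do not form a Ramsey class. A map $f$ with $f(i)<j\leq f(i')$ forces $i<i'$, and a second map can force the opposite, so even amalgamation fails. We get around this by treating a block of consecutive points in the domain as a single point, and by sending different blocks into different intervals of the range. The resulting structures are Ramsey, and they retain enough of the original configuration to finish the argument.

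\section{Frames and schemes}\label{sec:frames}

Fix $k\geq2$ and $m\geq1$. We identify $n$ with $\{0,\dots,n-1\}$. Whenever a product of two linear orders is used as a linear order, it is ordered lexicographically.

\begin{defn}
A \emph{frame} of dimension $k$ and width $m$ consists of non-empty linear orders $P_0,\dots,P_{k-1}$ and a function $v$ from $P_0\times\dots\times P_{k-1}\times m$ to some linear order such that
\[
v(\pbar,0)<v(\pbar,1)<\dots<v(\pbar,m-1)\quad\text{for all }\pbar.
\]
The elements of the domain of $v$ are called \emph{cells}. They are linearly preordered by their \emph{values} under $v$. An \emph{embedding} of frames is a tuple of strictly increasing maps $P_\ell\to P'_\ell$ that preserves and reflects this preorder.

A \emph{pattern} of \emph{shape} $\nbar=(n_0,\dots,n_{k-1})$ is a linear preorder on $n_0\times\dots\times n_{k-1}\times m$ in which $(\sbar,0)<\dots<(\sbar,m-1)$ for all $\sbar$. Two cells in the same class of the preorder are \emph{tied}, and the pattern is \emph{strict} if no two distinct cells are tied. A \emph{box} in a frame is a product of non-empty finite sets $Q_\ell\subseteq P_\ell$. Enumerating each $Q_\ell$ in increasing order gives a pattern of shape $(|Q_0|,\dots,|Q_{k-1}|)$, the \emph{pattern of the box}.
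\end{defn}

For a finite set $X$, an \emph{$X$-structure} consists of finite linear orders $P_0,\dots,P_{k-1}$ and a function $P_0\times\dots\times P_{k-1}\to X$. Any finitely many $X$-structures embed into a common one: concatenate the orders and extend the function arbitrarily. The same goes for finite frames.

\begin{fact}[Ne\v set\v ril--R\"odl \cite{NR}, Abramson--Harrington \cite{AH}]\label{fact:NR}
For any $X$-structures $A$ and $B$, there is an $X$-structure $C$ such that every $2$-coloring of the copies of $A$ in $C$ is constant on the copies of $A$ inside some copy of $B$.\footnote{The cited theorem concerns all finite ordered structures in a finite relational language. Apply it with a unary predicate for each $P_\ell$ and a $k$-ary predicate for each element of $X$. In the resulting structure, discard the points that do not lie in exactly one $P_\ell$, and assign an arbitrary element of $X$ to each tuple in $P_0\times\dots\times P_{k-1}$ that does not have exactly one. This does not disturb any copy of $A$ or $B$.}
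\end{fact}

\begin{lem}\label{lem:Ramsey}
For every finite frame $F$ and pattern $\pi$, there is a finite frame $F^\ast$ such that every $2$-coloring of the boxes of pattern $\pi$ in $F^\ast$ is constant on those inside some embedded copy of $F$.
\end{lem}
\begin{proof}
Suppose that $F$ takes $r$ values and that $\pi$ has $d$ classes. We may assume that $d\leq r$, since otherwise $F$ has no box of pattern $\pi$. By Ramsey's theorem, choose $N$ with $N\to(r)^d_2$. Let $X$ be the set of strictly increasing $m$-tuples from $N$, so that an $X$-structure is a finite frame with values in $N$. For each $D\in[N]^d$, let $A_D$ be the unique $X$-structure with pattern $\pi$ and set of values $D$. For each $R\in[N]^r$, let $F_R$ be the result of moving the values of $F$ onto $R$ by the increasing bijection. Let $B$ be an $X$-structure containing every $F_R$.

Applying Fact~\ref{fact:NR} once for each $D$ gives an $X$-structure $F^\ast$ with the following property: for every $2$-coloring of its boxes of pattern $\pi$, there is a copy of $B$ in which the color of a copy of $A_D$ depends only on $D$. This induces a coloring of $[N]^d$, where $D$ is colored arbitrarily if $A_D$ does not occur in $B$. If $R\in[N]^r$ is homogeneous, then the corresponding copy of $F_R$ is as required.
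\end{proof}

Now fix finite tuples of variables $w_0,\dots,w_{k-1}$. For a shape $\nbar$, let $w_{\nbar}=(w_{\ell,s})_{\ell<k,\,s<n_\ell}$, where each $w_{\ell,s}$ is a new copy of $w_\ell$.

\begin{defn}
A \emph{filling} of a frame assigns to each $p\in P_\ell$ a tuple $d^\ell_p$ of the same sort as $w_\ell$. A box $Q$ then determines a tuple $d_Q$ of the same sort as $w_{\nbar}$, by listing each $Q_\ell$ in increasing order.

A \emph{scheme} $\Gamma$ assigns to each pattern $\pi$, of any shape $\nbar$, a set $\Gamma_\pi$ of formulas in $w_{\nbar}$ without parameters. A filling \emph{obeys} $\Gamma$ if $d_Q\models\Gamma_\pi$ for every box $Q$, where $\pi$ is the pattern of $Q$. The scheme is \emph{realizable} if every finite frame has a filling that obeys it. It is \emph{complete} if every $\Gamma_\pi$ is a complete type.
\end{defn}

By compactness, if $\Gamma$ is realizable, then infinite frames also have fillings that obey it. When we define a scheme, any $\Gamma_\pi$ that we do not mention is empty. The next statement is a form of the modeling property for generalized indiscernibles \cite{Scow}.

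\begin{prop}\label{prop:complete}
Every realizable scheme is contained in a complete realizable scheme.
\end{prop}
\begin{proof}
By compactness, the union of a chain of realizable schemes is realizable, so we can pass to a maximal realizable scheme $\Gamma$. Each $\Gamma_\pi$ is consistent, since $\pi$ occurs in a finite frame. Suppose that neither $\theta$ nor $\neg\theta$ is in $\Gamma_\pi$. By maximality, there is a finite frame $F_0$ with no filling that obeys $\Gamma$ and satisfies $\theta$ on all boxes of pattern $\pi$. There is a similar frame $F_1$ for $\neg\theta$.

Embed both in a finite frame $F$, and take $F^\ast$ from Lemma~\ref{lem:Ramsey}. Choose a filling of $F^\ast$ that obeys $\Gamma$, and color each box of pattern $\pi$ by the truth value of $\theta$. A monochromatic copy of $F$ contradicts the choice of either $F_0$ or $F_1$.
\end{proof}

\section{Exchanging adjacent values}\label{sec:exchange}

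We will show that in a sufficiently tame theory, a complete realizable scheme cannot distinguish patterns of the same shape. For strict patterns the right hypothesis is $\NFOP_k$. To handle ties we need a stronger one.

\begin{defn}\label{defn:PEP}
A formula $\psi(x;y;z)$ has the \emph{parameterized equivalence property}, or $\PEP$, if there are $(a_f)_{f\in\omega^\omega}$, $(b_i)_{i<\omega}$, and $(c_g)_{g\in\omega^\omega}$ such that
\[
\psi(a_f,b_i,c_g)\iff f(i)=g(i).
\]
$T$ is $\NPEP$ if no formula has $\PEP$.
\end{defn}

This is the configuration found in the generic theory of parameterized equivalence relations. Related uses of such relations appear in \cite{GHS,Walsberg}.

\begin{defn}
Let $\pi^0$ be a pattern of shape $\nbar$, let $K$ be one of its classes, and let $\ell<k$ and $s<n_\ell$. Suppose that $K'=\{(\sbar,e)\in K:s_\ell=s\}$ is neither empty nor all of $K$. Let $\pi^-$ and $\pi^+$ be obtained from $\pi^0$ by making $K'$ a separate class immediately below or immediately above $K\setminus K'$, respectively. We call $(\pi^-,\pi^0,\pi^+)$ an \emph{exchange at $(\ell,s)$}.
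\end{defn}

Given an exchange at $(\ell,s)$, we partition $w_{\nbar}$ as $(x;y_1;\dots;y_{k-1};z)$ as follows: $x$ is $w_{\ell,s}$, $z$ is $(w_{\ell,s'})_{s'\neq s}$, and $y_1,\dots,y_{k-1}$ are the tuples $(w_{\ell',t})_{t<n_{\ell'}}$ for $\ell'\neq\ell$.

\begin{lem}\label{lem:exchange}
Let $\Gamma$ be a realizable scheme and $(\pi^-,\pi^0,\pi^+)$ an exchange. There are tuples $a_f$ and $c_f$ for $f:\omega^{k-1}\to\omega$, and sequences $(b^1_i)_{i<\omega},\dots,(b^{k-1}_i)_{i<\omega}$, such that in the above partition
\[
(a_f,b_{\ibar},c_g)\models
\begin{cases}
\Gamma_{\pi^-}&\text{if }f(\ibar)<g(\ibar),\\
\Gamma_{\pi^0}&\text{if }f(\ibar)=g(\ibar),\\
\Gamma_{\pi^+}&\text{if }f(\ibar)>g(\ibar).
\end{cases}
\]
\end{lem}
\begin{proof}
The $k$ coordinates play symmetric roles, so assume that the exchange is at $(0,s)$. Let $K$ be the class being divided, and let $u$ be an $\omega$-valued function on cells that induces $\pi^0$. Let $\Phi$ be the set of all functions $\omega^{k-1}\to\omega$, with any linear order. Put $P_0=n_0\times\Phi$, and put $P_\ell=\omega\times n_\ell$ for $\ell\geq1$. Define $v$, with values in $\omega\times\omega$, by
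\[
v\big((s_0,f),(i_1,s_1),\dots,(i_{k-1},s_{k-1}),e\big)=
\begin{cases}
(u(\sbar,e),f(\ibar))&\text{if }(\sbar,e)\in K,\\
(u(\sbar,e),0)&\text{otherwise.}
\end{cases}
\]
This is a frame, because $u(\sbar,e)$ is strictly increasing in $e$. Choose a filling that obeys $\Gamma$, and set
\[
a_f=d^0_{(s,f)},\qquad b^\ell_i=\big(d^\ell_{(i,t)}\big)_{t<n_\ell},\qquad c_g=\big(d^0_{(s',g)}\big)_{s'\neq s}.
\]
Then $(a_f,b_{\ibar},c_g)$ is $d_Q$ for the box with $Q_0=\{(s,f)\}\cup\{(s',g):s'\neq s\}$ and $Q_\ell=\{i_\ell\}\times n_\ell$ for $\ell\geq 1$. On this box, the first coordinate of $v$ induces $\pi^0$. The second coordinate is $f(\ibar)$ on $K'$, is $g(\ibar)$ on $K\setminus K'$, and is $0$ elsewhere. So the pattern of $Q$ is $\pi^-$, $\pi^0$, or $\pi^+$ in the three respective cases.
\end{proof}

\begin{prop}\label{prop:collapse}
Let $\Gamma$ be a complete realizable scheme, and let $\pi$ and $\pi'$ be patterns of the same shape.
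\begin{enumerate}
\item If $T$ is $\NFOP_k$ and both patterns are strict, then $\Gamma_\pi=\Gamma_{\pi'}$.
\item If $k=2$ and $T$ is $\NPEP$, then $\Gamma_\pi=\Gamma_{\pi'}$.
\end{enumerate}
\end{prop}
\begin{proof}
We first connect patterns by exchanges. If $\pi$ and $\pi'$ are distinct and strict, then some cells $(\sbar,e)$ and $(\sbar',e')$ are adjacent in $\pi$ and oppositely ordered in $\pi'$. Cells with the same $\sbar$ are ordered alike in all patterns, so $s_\ell\neq s'_\ell$ for some $\ell$. Tying these two cells therefore gives the middle term of an exchange. Its outer terms are $\pi$ and a strict pattern that disagrees with $\pi'$ on fewer pairs. Hence any two strict patterns of the same shape are joined by finitely many steps between the outer terms of exchanges.

If $\pi$ is not strict, then it has two distinct tied cells, and again these differ in some coordinate $\ell<k$. So $\pi$ is the middle term of an exchange whose outer terms have more classes. Repeating this step leads to a strict pattern.

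It is therefore enough to fix an exchange and to show that $\Gamma_{\pi^-}=\Gamma_{\pi^+}$ in case (1), and that $\Gamma_{\pi^-}=\Gamma_{\pi^0}=\Gamma_{\pi^+}$ in case (2). Take the tuples given by Lemma~\ref{lem:exchange}.

(1) Suppose that $\theta\in\Gamma_{\pi^+}$ and $\neg\theta\in\Gamma_{\pi^-}$. Regarding $2j$ as a constant function, we have that $\theta(a_{2f+1},b_{\ibar},c_{2j})$ holds if and only if $j\leq f(\ibar)$. So $\theta$ has $\FOP_k$, a contradiction.

(2) Suppose that the three types are not all equal. If $\Gamma_{\pi^0}$ differs from both of the others, then it contains a formula that lies in neither of them, and this formula has $\PEP$. Otherwise $\Gamma_{\pi^-}\neq\Gamma_{\pi^+}$, and we choose $\theta\in\Gamma_{\pi^+}\setminus\Gamma_{\pi^-}$. After replacing each $a_f$ by $a_{f+1}$ in the case that $\theta\notin\Gamma_{\pi^0}$, we have that $\theta(a_f,b_i,c_g)$ holds if and only if $f(i)\geq g(i)$. Now $\theta(a_f,b_i,c_g)\wedge\neg\theta(a_f,b_i,c_{g+1})$ holds if and only if $f(i)=g(i)$, so once again $T$ has $\PEP$.
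\end{proof}

\section{\texorpdfstring{$\FOP_k$ from $\OP_k$}{FOPk from OPk}}\label{sec:main}

For a formula $\varphi$ and a condition $E$ on indices, we write $\varphi^{[E]}$ for $\varphi$ if $E$ is true and for $\neg\varphi$ if $E$ is false.

\begin{thm}\label{thm:main}
For every $k\geq2$, $T$ has $\OP_k$ if and only if it has $\FOP_k$.
\end{thm}
\begin{proof}
Clearly $\FOP_k$ implies $\OP_k$. Suppose for a contradiction that $T$ is $\NFOP_k$ and that a formula $\varphi$ has $\OP_k$. Rename its $k+1$ blocks of variables, in order, as $x_0,\dots,x_{k-2},y,z$. We will use $\OP_k$ in the following form.
\begin{itemize}
\item[$(\ast)$] Let $P_0,\dots,P_{k-2}$ be finite sets, let $B$ and $C$ be finite linear orders, and let $h:P_0\times\dots\times P_{k-2}\times B\to C$ be non-decreasing in its last argument. Then there are $(a^\ell_p)_{\ell\leq k-2,\,p\in P_\ell}$, $(b_i)_{i\in B}$, and $(c_j)_{j\in C}$ such that $\varphi(a^0_{p_0},\dots,a^{k-2}_{p_{k-2}},b_i,c_j)$ holds if and only if $j\leq h(\pbar,i)$.
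\end{itemize}
To see this, identify all of these sets with initial segments of $\omega$. For $p\in P_0$, extend $h(p,-)$ to a function $f$ on $\omega^{k-1}$ that is non-decreasing in its last argument, and let $a^0_p$ be the tuple $a_f$ of Definition~\ref{defn:main}.

Fix $n\geq1$. We work with frames of dimension $k$ and width $n$. Let $w_\ell=x_\ell$ for $\ell\leq k-2$, and let $w_{k-1}=(y_0,\dots,y_{n-1})$ consist of $n$ copies of $y$. Consider the shape $(n,\dots,n,1)$. We suppress its last coordinate, so that its cells are the pairs $(\sbar,e)\in n^{k-1}\times n$. For each $g:n^{k-1}\to n$, let
\[
L_g=\{(\sbar,e):e\leq g(\sbar)\}\qquad\text{and}\qquad
\theta_g=\exists z\bigwedge_{\sbar,e}\varphi(x_{0,s_0},\dots,x_{k-2,s_{k-2}},y_e,z)^{[e>g(\sbar)]}.
\]
For each strict pattern $\pi$ of this shape, let $\Gamma_\pi$ be the set of those $\theta_g$ for which $L_g$ is an initial segment of $\pi$.

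\medskip
\noindent\emph{Claim.} $\Gamma$ is realizable.

\noindent\emph{Proof of claim.} Let $(P_0,\dots,P_{k-1},v)$ be a finite frame, say with values in $N<\omega$. Put $B=P_{k-1}\times n$ and $C=P_{k-1}\times(N+1)$, and define
\[
h\big(\pbar,(t,e)\big)=\big(t,v(\pbar,t,e)\big).
\]
By the definition of a frame, $h$ is increasing in $(t,e)$. Take tuples as in $(\ast)$. Fill the frame by setting $d^\ell_p=a^\ell_p$ for $\ell\leq k-2$ and $d^{k-1}_t=(b_{(t,0)},\dots,b_{(t,n-1)})$.

Consider a box of shape $(n,\dots,n,1)$ with last side $\{t\}$, and suppose that its pattern is strict and has $L_g$ as an initial segment. Let $r\leq N$ be one more than the largest value taken by a cell of $L_g$ in this box. A cell of the box has value at least $r$ exactly when it is not in $L_g$. Hence $c_{(t,r)}$ witnesses the existential quantifier in $\theta_g$. This proves the claim.
\medskip

By Proposition~\ref{prop:complete}, extend $\Gamma$ to a complete realizable scheme. By Proposition~\ref{prop:collapse}(1), the extension assigns a single type $\Sigma$ to all strict patterns of shape $(n,\dots,n,1)$. Every $L_g$ is an initial segment of some strict pattern: list $L_g$ lexicographically, and then list its complement lexicographically. Therefore $\Sigma$ contains $\theta_g$ for every $g$.

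Realizing $\Sigma$ and choosing witnesses, we obtain tuples $a^\ell_s$ and $b_e$ (for $s,e<n$), and a tuple $c_g$ for every $g:n^{k-1}\to n$, such that
\[
\neg\varphi(a^0_{s_0},\dots,a^{k-2}_{s_{k-2}},b_e,c_g)\iff e\leq g(\sbar).
\]
Since $n$ was arbitrary, compactness shows that $\neg\varphi$ has $\FOP_k$ when its variables are partitioned as $(z;x_0;\dots;x_{k-2};y)$. This is a contradiction.
\end{proof}

In particular, the characterization of $\NFOP_2$ theories by collapse of generalized indiscernibles in \cite{ACT} is also a characterization of $\NOP_2$ theories.

The proof of Proposition~\ref{prop:collapse}(1) treats one formula at a time. So if $\varphi$ has $\OP_k$, then up to negation and repartitioning, either $\varphi$ or one of the existential formulas $\theta_g$ has $\FOP_k$. The quantifier in $\theta_g$ cannot be avoided.

\begin{prop}\label{prop:quantifier}
There is a theory in which an atomic formula has $\OP_2$ but no quantifier-free formula has $\FOP_2$.
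\end{prop}
\begin{proof}
Consider the structure with three sorts $X$, $Y$, and $Z$, where $Y=Z=\omega$ and $X$ is the set of non-decreasing functions $Y\to Z$. Its only relation is $R(f,i,j)$, which holds when $j\leq f(i)$. Clearly $R$ has $\OP_2$. Since $\NFOP_2$ formulas are closed under Boolean combinations \cite{TW2,ACT}, we only need to consider atomic formulas.

The condition $j\leq f(i)$ depends on all three of $f$, $i$, and $j$. So an atomic formula with $\FOP_2$ must be an instance of $R$ with one argument in each block. In a witness to $\FOP_2$, the sets defined by the $a_f$ do not form a chain under inclusion, and neither do the sets defined by the $b_i$. But in every model of the theory, the sets $R(-,i,-)$ for $i\in Y$ form a chain, and so do the sets $R(-,-,j)$ for $j\in Z$. At least one of these two arguments lies in one of the first two blocks, so there is no such witness.
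\end{proof}

\section{Stable traces and commuting types}\label{sec:traces}

\begin{defn}
A \emph{grid} is a pair of infinite mutually indiscernible sequences $(b_i)_{i\in L}$ and $(c_j)_{j\in L'}$. A \emph{trace} of $\varphi(x;y;z)$ is a relation $\{(i,j)\in L\times L':\varphi(a,b_i,c_j)\}$, where the sequences form a grid and $a$ is arbitrary. Its \emph{rows} are its fibers over the elements of $L$, and its \emph{columns} are indexed by $L'$. The trace is \emph{stable} if for some $n$ it contains no \emph{half graph} of size $n$, that is, no $(i_s,j_s)_{s<n}$ such that $\varphi(a,b_{i_s},c_{j_t})$ holds exactly when $t\leq s$.
\end{defn}

An \emph{$n\times n$ subarray} of a pair of sequences consists of $n$ terms from each, listed in increasing order. All $n\times n$ subarrays of a grid have the same type. Recall that by Ramsey's theorem and compactness, we can \emph{extract} a grid with any prescribed infinite index sets from any pair of infinite sequences. This means that a formula true of all $n\times n$ subarrays of the original pair is true of all $n\times n$ subarrays of the grid.

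\begin{lem}\label{lem:half}
If $\varphi$ has $\FOP_2$, then for every infinite linear order $L$, the relation $\{(i,j)\in L^2:j\leq i\}$ is a trace of $\varphi$. If $\varphi$ has an unstable trace, then $\varphi$ has $\OP_2$.
\end{lem}
\begin{proof}
In a witness to $\FOP_2$, every $n\times n$ subarray satisfies $\exists x\bigwedge_{s,t<n}\varphi(x,y_s,z_t)^{[t\leq s]}$. The first statement follows by extraction and compactness.

For the second, fix $n$. By Ramsey's theorem, the trace contains a half graph $(i_s,j_s)_{s<n^2}$ in which both sequences of indices are monotone. Reversing either sequence of a grid gives a grid, so we may assume that both are increasing. If $f:n\to n$ is non-decreasing, then $s\mapsto nf(s)+s$ is strictly increasing, and for $s,t<n$ we have
\[
\varphi\big(a,b_{i_{nf(s)+s}},c_{j_{nt}}\big)\iff t\leq f(s).
\]
Thus $\{(s,t):t\leq f(s)\}$ is cut out by an instance of $\varphi$ on some $n\times n$ subarray, and hence on every one. A single subarray therefore works for all $f$, and compactness gives $\OP_2$.
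\end{proof}

Let $p(y)$ and $q(z)$ be global $A$-invariant types. For $D\supseteq A$, a pair $(b,c)$ realizes $(p\otimes q)\res D$ when $c\models q\res D$ and $b\models p\res Dc$. The types \emph{commute} if $p(y)\otimes q(z)=q(z)\otimes p(y)$. We say that \emph{their Morley sequences commute over $A$} if there are $I=(b_i)_{i<\omega}$ and $J=(c_j)_{j<\omega}$ such that $I$ is a Morley sequence in $p$ over $AJ$ and $J$ is a Morley sequence in $q$ over $AI$. Commuting types always have this property.

Stability says that any two invariant types commute. The next theorem shows that $\NFOP_2$ says that any failure to commute can already be seen over the base. For $\NIP$ theories, condition (3) follows from the fact that an invariant type is determined by its Morley sequence \cite[Ch.~2]{Simon}.

\begin{thm}\label{thm:symmetry}
The following are equivalent.
\begin{enumerate}
\item $T$ is $\NFOP_2$.
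\item Every trace of every formula is stable.
\item For every small set $A$, any two global $A$-invariant types whose Morley sequences commute over $A$ commute.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). An unstable trace gives $\OP_2$ by Lemma~\ref{lem:half}, and hence $\FOP_2$ by Theorem~\ref{thm:main}.

(2)$\Rightarrow$(3). Let $I$ and $J$ witness that the Morley sequences of $p$ and $q$ commute over $A$. Suppose that $\varphi(a,y,z)$ is in $p\otimes q$ but not in $q\otimes p$. Recursively choose
\[
c'_n\models q\res Aab'_{<n}c'_{<n}\qquad\text{and then}\qquad b'_n\models p\res Aab'_{<n}c'_{\leq n}.
\]
We also have $c_n\models q\res Ab_{<n}c_{<n}$ and $b_n\models p\res Ab_{<n}c_{\leq n}$. By invariance and induction on $n$, it follows that $b'_{<\omega}c'_{<\omega}\equiv_A IJ$. In particular, $(b'_i)$ and $(c'_j)$ form a grid. But $\varphi(a,b'_i,c'_j)$ holds exactly when $j\leq i$, contrary to (2).

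(3)$\Rightarrow$(1). Suppose that $\varphi$ has $\FOP_2$. Let $L$ be the order $0<1<2<\dots<2^\ast<1^\ast<0^\ast$. By Lemma~\ref{lem:half}, there are a grid $(b_i)_{i\in L}$, $(c_j)_{j\in L}$ and a tuple $a$ such that $\varphi(a,b_i,c_j)$ holds exactly when $j\leq i$. Let $A=b_{<\omega}c_{<\omega}$. Let $p$ and $q$ be the global limit types of $(b_i)_{i<\omega}$ and $(c_j)_{j<\omega}$ along a non-principal ultrafilter. They are finitely satisfiable in $A$, and so are $A$-invariant.

Let $I=(b_{n^\ast})_{n<\omega}$ and $J=(c_{n^\ast})_{n<\omega}$. By mutual indiscernibility, a formula over $AJb_{0^\ast}\dots b_{(n-1)^\ast}$ holds of $b_{n^\ast}$ if and only if it holds of $b_i$ for all large $i<\omega$. So $I$ is a Morley sequence in $p$ over $AJ$. Likewise $J$ is a Morley sequence in $q$ over $AI$.

If $c\models q\res Aa$, then $\neg\varphi(a,b_i,c)$ holds for all $i<\omega$, so $\neg\varphi(a,y,z)\in p\otimes q$. If $b\models p\res Aa$, then $\varphi(a,b,c_j)$ holds for all $j<\omega$, so $\varphi(a,y,z)\in q\otimes p$. Hence (3) fails.
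\end{proof}

\section{A gap in the number of types over a grid}\label{sec:gap}

We now run the argument of Section~\ref{sec:main} with a matching in place of a half graph.

\begin{lem}\label{lem:matching}
If $T$ is $\NPEP$, then the equality relation on $\omega$ is not a trace of any formula.
\end{lem}
\begin{proof}
Suppose that $(b_i)_{i<\omega}$ and $(c_j)_{j<\omega}$ form a grid and that $\chi(a,b_i,c_j)$ holds exactly when $i=j$. Let $B$ and $C$ be finite linear orders, identified with initial segments of $\omega$. If $h:B\to C$ is strictly increasing, then $(b_{h(i)})_{i\in B}$ and $(b_i)_{i\in B}$ have the same type over $(c_j)_{j\in C}$. So there is an $a_h$ such that, for $i\in B$ and $j\in C$, $\chi(a_h,b_i,c_j)$ holds exactly when $j=h(i)$.

\medskip
\noindent\emph{Step 1.} Fix $n$. Use frames of dimension $2$ and width $n$, with $w_0=x$ and $w_1=(y_0,\dots,y_{n-1})$. The cells of shape $(n,1)$ are the pairs $(s,e)\in n\times n$. For $g:n\to n$, put the formula
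\[
\theta_g=\exists z\bigwedge_{s,e<n}\chi(x_s,y_e,z)^{[e=g(s)]}
\]
into $\Gamma_\pi$ whenever $\pi$ has shape $(n,1)$ and ties all of the cells $(s,g(s))$.

This scheme is realizable. Given a finite frame with values in $N$, let $B=P_1\times n$ and $C=P_1\times N$. For $p\in P_0$, let $h_p(t,e)=(t,v(p,t,e))$, which is strictly increasing. Fill the frame with $d^0_p=a_{h_p}$ and $d^1_t=(b_{(t,e)})_{e<n}$. If the cells $(s,g(s))$ of a box with last side $\{t\}$ all have value $r$, then no other cell of the box has value $r$, so $c_{(t,r)}$ witnesses $\theta_g$.

Each $\theta_g$ belongs to $\Gamma_\pi$ for the pattern $\pi$ induced by $(s,e)\mapsto e-g(s)$. By Propositions~\ref{prop:complete} and \ref{prop:collapse}(2), the formulas $\theta_g$ are jointly consistent. Since $n$ was arbitrary, we conclude the following.
\begin{itemize}
\item[$(\ast\ast)$] For any finite sets $P_0$, $P_1$, and $V$ and any function $v:P_0\times P_1\to V$, there are $(a'_p)_{p\in P_0}$, $(c'_t)_{t\in P_1}$, and $(b'_r)_{r\in V}$ such that $\chi(a'_p,b'_r,c'_t)$ holds exactly when $r=v(p,t)$.
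\end{itemize}
Here we identify $P_0$ and $V$ with subsets of a large $n$, and take $c'_t$ to be a witness to $\theta_g$ for some $g$ extending $v(-,t)$.

\medskip
\noindent\emph{Step 2.} Fix $n$ again. Use frames of dimension $2$ and width $1$, with $w_0=x$ and $w_1=z$. For non-empty $S\subseteq n\times n$, put the formula
\[
\theta_S=\exists y\bigwedge_{s,t<n}\chi(x_s,y,z_t)^{[(s,t)\in S]}
\]
into $\Gamma_\pi$ whenever $\pi$ has shape $(n,n)$ and $S$ is one of its classes. This scheme is realizable by $(\ast\ast)$, and every non-empty $S$ is a class of some pattern. As before, the formulas $\theta_S$ are jointly consistent.

By compactness, there are then $(a_f)_{f\in\omega^\omega}$ and $(c_g)_{g\in\omega^\omega}$ such that every subset of $\omega^\omega\times\omega^\omega$ has the form $\{(f,g):\chi(a_f,b,c_g)\}$ for some $b$. Applying this to the sets $\{(f,g):f(i)=g(i)\}$ shows that $\chi$ has $\PEP$, a contradiction.
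\end{proof}

For a formula $\varphi(x;y;z)$, let $\gamma_\varphi(n)$ be the largest number of subsets of $n\times n$ that are cut out by instances of $\varphi$ on an $n\times n$ subarray of a grid.

\begin{thm}\label{thm:gap}
The following are equivalent.
\begin{enumerate}
\item $T$ is $\NPEP$.
\item For every $\varphi$, there is an $N<\omega$ such that every trace of $\varphi$ has at most $N$ distinct rows.
\item For every $\varphi$, there is a constant $C$ such that $\gamma_\varphi(n)\leq C^n$ for all $n\geq 1$.
\item For every $\varphi$, there is an $n\geq 1$ such that $\gamma_\varphi(n)<n^n$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). Suppose that there is no such $N$ for $\varphi$. An ultraproduct of grids is a grid, so some trace $\{(i,j):\varphi(a,b_i,c_j)\}$ has infinitely many distinct rows. By the pigeonhole principle, we can recursively choose indices $i_s$, $i'_s$, and $j_s$ such that the rows at $i_s$ and $i'_s$ agree at $j_t$ for all $t<s$ but differ at $j_s$. Let
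\[
\delta(x;yy';z)=\neg\big(\varphi(x,y,z)\leftrightarrow\varphi(x,y',z)\big),\qquad b^\ast_s=b_{i_s}b_{i'_s},\qquad c^\ast_s=c_{j_s}.
\]
Then $\delta(a,b^\ast_s,c^\ast_t)$ is false for $t<s$ and true for $t=s$. By Ramsey's theorem, we may assume that its truth value is constant for $s<t$, that $(j_s)_{s<\omega}$ is monotone, and that the order type of $(i_s,i'_s,i_t,i'_t)$ is constant for $s<t$. Now $(b^\ast_s)$ and $(c^\ast_t)$ form a grid, and the trace of $\delta$ on it is either $s=t$ or $s\leq t$.

The first case contradicts Lemma~\ref{lem:matching}. In the second case, $\delta(a,b^\ast_{2s+1},c^\ast_{2t+1})\wedge\neg\delta(a,b^\ast_{2s+1},c^\ast_{2t})$ holds exactly when $s=t$. Since $(b^\ast_{2s+1})_{s<\omega}$ and $(c^\ast_{2t}c^\ast_{2t+1})_{t<\omega}$ form a grid, this also contradicts Lemma~\ref{lem:matching}.

(2)$\Rightarrow$(3). There are at most $2^{Nn}N^n$ subsets of $n\times n$ with at most $N$ distinct rows.

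(3)$\Rightarrow$(4). Take $n>C$.

(4)$\Rightarrow$(1). Suppose that $\psi$ has $\PEP$. Restricting to constant functions $g$, we get tuples such that $\psi(a_f,b_i,c_j)$ holds exactly when $f(i)=j$. On every $n\times n$ subarray of $(b_i)$ and $(c_j)$, the graphs of all $n^n$ functions $n\to n$ are cut out. This survives extraction, so $\gamma_\psi(n)\geq n^n$ for all $n$.
\end{proof}

An infinite half graph has infinitely many distinct rows, so Lemma~\ref{lem:half} and Theorem~\ref{thm:gap} show that $\NPEP$ implies $\NFOP_2$.

Recall that $\varphi(x;y;z)$ has $\IP_2$ if there are $(b_i)_{i<\omega}$ and $(c_j)_{j<\omega}$ on which its instances cut out every subset of $\omega\times\omega$. Recall also that $\ded\kappa$ is the supremum of the numbers of cuts of linear orders of size $\kappa$.

\begin{fact}[{Erd\H os--Makkai, Shelah; see \cite[Chs.~I, II]{ShelahBook}}]\label{fact:count}
Let $\kappa$ be infinite, and consider a binary relation with $\kappa$ columns. If it has more than $\kappa$ distinct rows, then it contains half graphs of all finite sizes. If it has more than $\ded\kappa$ distinct rows, then its rows shatter sets of all finite sizes.
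\end{fact}

\begin{cor}\label{cor:spectrum}
For infinite $\kappa$, let $\rho_T(\kappa)$ be the supremum of the numbers of distinct rows of traces with $\kappa$ columns. Exactly one of the following holds.
\begin{enumerate}
\item $T$ is $\NPEP$, and every trace has finitely many distinct rows.
\item $T$ has $\PEP$ and is $\NFOP_2$, every trace is stable, and $\rho_T(\kappa)=\kappa$ for all $\kappa$.
\item $T$ has $\FOP_2$ and is $\NIP_2$, every trace has finite VC-dimension, and $\rho_T(\kappa)=\ded\kappa$ for all $\kappa$.
\item $T$ has $\IP_2$, every relation between two infinite linear orders is a trace, and $\rho_T(\kappa)=2^\kappa$ for all $\kappa$.
\end{enumerate}
\end{cor}
\begin{proof}
Since $\IP_2\Rightarrow\FOP_2\Rightarrow\PEP$, exactly one of the four descriptions of $T$ applies. Case (1) is Theorem~\ref{thm:gap}. If $T$ has $\PEP$, then by extraction and compactness, equality on $\kappa$ is a trace. If $T$ has $\IP_2$, the same argument makes every relation a trace. If $T$ has $\FOP_2$, take a linear order $L'$ of size $\kappa$ and an order $L\supseteq L'$ realizing all of its cuts. Applying Lemma~\ref{lem:half} to $L$ and restricting the columns to $L'$ gives a different row for each cut. This proves the lower bounds.

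The upper bound in (2) follows from Theorem~\ref{thm:symmetry} and Fact~\ref{fact:count}. For (3), it remains to show that a trace of infinite VC-dimension gives $\IP_2$. Fix $n$, take a shattered set of $n2^n$ columns, and divide it into $n$ consecutive blocks of size $2^n$. Choose $n$ rows such that, within each block, the columns display all $2^n$ patterns on these rows. Whatever the order of the rows, we can obtain any subset of $n\times n$ on a subarray by selecting one column from each block. All $n\times n$ subarrays have the same type, so compactness gives $\IP_2$.
\end{proof}

\section{Comparison with treelessness and bounded \texorpdfstring{$2$}{2}-splitting}\label{sec:comparison}

We recall what we need from \cite{KRS}. Regard $\omega^{\leq\omega}$ as a structure with the tree order, the meet $\wedge$, the lexicographic order, and a predicate for the set $\omega^\omega$ of leaves. A \emph{treetop indiscernible} is a generalized indiscernible indexed by this structure. Every family indexed by $\omega^{\leq\omega}$ has a treetop indiscernible locally based on it. $T$ is \emph{treeless} if, in every treetop indiscernible, the tuples at the leaves above a node form an indiscernible sequence over the tuple at that node. Stable theories and binary theories are treeless. Treelessness passes to reducts, since a treetop indiscernible of the reduct can be replaced by one of the full theory that is locally based on it.

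Following \cite{Hanson}, $\tp(d_0;d_1/B)$ \emph{$2$-splits} over $C\subseteq B$ if there are tuples $b$ and $b'$ in $B$ with $b\equiv_{Cd_0}b'$ and $b\equiv_{Cd_1}b'$ but $b\not\equiv_{d_0d_1}b'$. $T$ has \emph{bounded $2$-splitting} if there is a $\lambda$ such that every such type fails to $2$-split over some $C\subseteq B$ of size less than $\lambda$.

Hanson showed that bounded $2$-splitting implies $\NFOP_2$ and, with Conant, that treelessness implies $\NOP_2$. He asked whether bounded $2$-splitting implies $\NOP_2$ \cite[Sec.~6]{Hanson}. Theorem~\ref{thm:main} says that it does. In fact both hypotheses give the stronger conclusions of Theorem~\ref{thm:gap}.

\begin{prop}\label{prop:implies-NPEP}
If $T$ is $\NIP$, is treeless, or has bounded $2$-splitting, then $T$ is $\NPEP$.
\end{prop}
\begin{proof}
Suppose that $\psi(x;y;z)$ has $\PEP$. For fixed $g$, the formulas $\psi(a_f,y,c_g)$ shatter $\{b_i:i<\omega\}$, so $T$ is not $\NIP$.

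By compactness, we can witness $\PEP$ with functions $\omega^\omega\to\omega^{\leq\omega}$ in place of functions $\omega\to\omega$. For a leaf $\nu$, let $f_\nu(\eta)=\eta\wedge\nu$. Place $(a_{f_\nu},b_\nu,c_{f_\nu})$ at the leaf $\nu$, and place the empty tuple at all other nodes. Then $\psi(a_{f_\nu},b_\eta,c_{f_\xi})$ holds exactly when $\eta\wedge\nu=\eta\wedge\xi$, and the same is true in a treetop indiscernible locally based on this family. This equation holds for some lexicographically increasing triples $(\eta,\nu,\xi)$ and fails for others. So $T$ is not treeless.

For splitting, use frames of dimension $2$ and width $1$, with $w_0=(x,z)$ and $w_1=y$. For $\pi$ of shape $(2,1)$, let $\Gamma_\pi$ contain $\psi(x_0,y,z_1)$ if its two cells are tied and $\neg\psi(x_0,y,z_1)$ otherwise. This scheme is realizable: take $P_1$ and the values to lie in $\omega$, and put $d^1_t=b_t$ and $d^0_p=(a_f,c_f)$ for some $f$ extending $v(p,-)$. Extend $\Gamma$ to a complete realizable scheme. For an infinite regular cardinal $\lambda$, consider the frame
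\[
P_0=2,\qquad P_1=\lambda\times2,\qquad v(0,(\alpha,\varepsilon))=(\alpha,0),\qquad v(1,(\alpha,\varepsilon))=(\alpha,\varepsilon).
\]
Let $d_0$, $d_1$, and $(b_{\alpha,\varepsilon})$ be a filling that obeys the complete scheme, and let $B_\alpha=\{b_{\beta,\varepsilon}:\beta<\alpha,\ \varepsilon<2\}$.

For $p<2$ and finite $Q\subseteq\alpha\times2$, the pattern of $\{p\}\times(Q\cup\{(\alpha,\varepsilon)\})$ does not depend on $\varepsilon$, because its last cell lies strictly above all of the others. Hence $b_{\alpha,0}\equiv_{B_\alpha d_p}b_{\alpha,1}$. On the other hand, $\psi$ distinguishes $b_{\alpha,0}$ from $b_{\alpha,1}$ over $d_0d_1$. Every subset of $B_\lambda$ of size less than $\lambda$ lies in some $B_\alpha$, so $\tp(d_0;d_1/B_\lambda)$ $2$-splits over all such subsets.
\end{proof}

Hanson also asked whether either of treelessness and bounded $2$-splitting implies the other. Neither does.

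\begin{prop}\label{prop:incomparable}
There is a treeless theory without bounded $2$-splitting, and there is a theory with bounded $2$-splitting that is not treeless.
\end{prop}
\begin{proof}
Let $(X,Y,G)$ be a monster model of the theory of the random bipartite graph. Consider its reduct to the two parts and the relation $R(x,x',y)$ given by $G(x,y)\leftrightarrow G(x',y)$. This is a reduct of a binary theory, so it is treeless. Fix an infinite regular $\lambda$. Choose $d_0,d_1\in X$ and distinct $b_\alpha,b'_\alpha\in Y$ (for $\alpha<\lambda$) such that the only edges among them are the pairs $(d_0,b'_\alpha)$. Then $R$ distinguishes $b_\alpha$ from $b'_\alpha$ over $d_0d_1$.

By quantifier elimination, $b_\alpha$ and $b'_\alpha$ have the same type over $d_1b_{<\alpha}b'_{<\alpha}$. Now complement $G$ on $X\times\{b'_\alpha\}$. This gives another model of the theory of the random bipartite graph with the same reduct, and in it $b_\alpha$ and $b'_\alpha$ have the same type over $d_0b_{<\alpha}b'_{<\alpha}$. Both equalities of types therefore hold in the reduct. So $\tp(d_0;d_1/b_{<\lambda}b'_{<\lambda})$ $2$-splits over every subset of its domain of size less than $\lambda$.

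For the second example, take the theory of the homogeneous binary branching $C$-relation \cite{BJP}, which has quantifier elimination. Its finite substructures are the sets of leaves of finite binary trees, with the relation $x|yz$ saying that $y\wedge z$ is strictly above $x\wedge y$. The map $\eta\mapsto d_\eta=1^{\eta(0)}01^{\eta(1)}0\cdots\in 2^\omega$ satisfies $d_\eta|d_\nu d_\xi$ whenever $\nu\wedge\xi$ is strictly above $\eta\wedge\nu$. Passing to a treetop indiscernible as before shows that the theory is not treeless.

Now fix tuples $d_0$ and $d_1$ and a set $B$. For each ordered pair $(u,u')$ of distinct coordinates of $d_0d_1$, put into $C$ one element $c\in B$ with $u|u'c$, if there is one. For $b\in B$, the relation $u|u'b$ is then equivalent to $u|cb$, or is always false if there is no such $c$. Moreover, exactly one of $u|u'b$, $u'|ub$, and $b|uu'$ holds. So the types of a tuple from $B$ over $Cd_0$ and over $Cd_1$ determine its quantifier-free type over $d_0d_1$. Hence $\tp(d_0;d_1/B)$ does not $2$-split over the finite set $C$.
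\end{proof}

\begin{thm}\label{thm:map}
The implications in Figure~\ref{fig:map} hold, and they generate all of the implications between the classes shown.
\end{thm}
\begin{proof}
Stable theories are $\NIP$, are treeless \cite{KRS}, and have bounded $2$-splitting \cite{Hanson}. The remaining implications were established above.

The random graph is binary, so it is treeless and has bounded $2$-splitting, but it is not $\NIP$. In \cite[Sec.~6 and App.~B]{Hanson}, an $\NIP$ theory of Kaplan and Shelah is shown to have neither property. Together with Proposition~\ref{prop:incomparable}, this shows that the three classes in the second column are pairwise incomparable. Hence each lies strictly between stability and $\NPEP$.

The theory of a generic equivalence relation $E$ on unordered pairs is $\NFOP_2$ \cite[Sec.~5]{Hanson}. In it the formula $E(xy,zy)$ has $\PEP$: put $\{a_f,b_i\}$ and $\{c_f,b_i\}$ into class number $f(i)$. Finally, $\NIP_2$ does not imply $\NFOP_2$ \cite{ACT}.
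\end{proof}

\section{Some open ends}\label{sec:open}

For $k>2$, our definition of $\OP_k$ imposes monotonicity in one argument only. With several monotone arguments, two cells in the same block could occur in either order, and Lemma~\ref{lem:exchange} gives no way of exchanging them. We do not know whether the theorem survives.

\begin{quest}\label{quest:monotone}
Let $k>2$. If a formula codes all functions $\omega^{k-1}\to\omega$ that are non-decreasing in every argument, must $T$ have $\FOP_k$?
\end{quest}

Theorem~\ref{thm:gap} resembles the shrinking of indiscernibles in $\NIP$ theories \cite[Ch.~3]{Simon}, with arbitrary finite partitions in place of convex ones. However, our proof uses two mutually indiscernible sequences.

\begin{quest}
Let $T$ be $\NPEP$, let $(b_i)_{i\in L}$ be an infinite indiscernible sequence, and let $\varphi(a,y_1,\dots,y_r)$ be a formula with parameters. Is there a finite coloring of $L$ such that, for $i_1<\dots<i_r$, the truth value of $\varphi(a,b_{i_1},\dots,b_{i_r})$ depends only on the colors of $i_1,\dots,i_r$?
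\end{quest}

\end{document}
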